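# Commutators in von Neumann algebras and the sharpness of Popa's logarithmic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every unital properly infinite C\*-algebra contains elements $D,X$ with $\|[D,X]-1\|\le\varepsilon$ and $\|D\|\|X\|=O(\log(1/\varepsilon))$. This matches Popa's lower bound, as Tao conjectured. We then determine, up to absolute constants, the least value of $\|D\|\|X\|$ in a representation $T=[D,X]$, for every element $T$ of a properly infinite von Neumann algebra or of a unital purely infinite simple C\*-algebra. Together with Wang's theorem for finite algebras, this characterizes the commutators in an arbitrary von Neumann algebra.

## 1. Introduction

Pop [13] proved that every element of a unital C\*-algebra without tracial states is a sum of boundedly many commutators. Two suffice if the algebra is *properly infinite*, that is, contains two isometries with orthogonal ranges. One does not suffice, since the identity is not a commutator (Wintner–Wielandt). This leaves two questions: which elements are single commutators, and how large must the factors be?

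For $T$ in a unital C\*-algebra $A$, put
$$\kappa(T)=\inf\{\|D\|\|X\|:\ D,X\in A,\ T=[D,X]\},\qquad \inf\emptyset=\infty .$$

### Previous results

*Which elements are commutators.* Brown and Pearcy settled $B(\ell^2)$, where the non-commutators are the operators $\lambda+K$ with $\lambda\neq0$ and $K$ compact [2]. They also treated factors of type III [3]. For properly infinite von Neumann algebras with centre, sufficient conditions were given by Brown, Pearcy and Topping [4], Halpern [9] and Popa [14]. Cui and Ma [6] showed that every nonscalar element of a unital purely infinite simple C\*-algebra is a commutator.

The finite case was completed by Wang [18, Theorem 1.1], following [8, 12, 16, 19]: in a finite von Neumann algebra, every $T$ with centre-valued trace zero satisfies $\kappa(T)\le C\|T\|$, with $C$ absolute.

*Commutators near the identity.* Popa [14] (see also the first theorem of [17]) proved that in any unital Banach algebra
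$$\|[D,X]-1\|\le\varepsilon\quad\Longrightarrow\quad \|D\|\|X\|\ge\tfrac12\log(1/\varepsilon), \tag{1}$$
and asked whether this can be significantly improved. Tao [17] constructed examples in $B(\ell^2)$ with $\|D\|\|X\|=O(\log^5(1/\varepsilon))$ and conjectured that (1) is optimal up to a constant. His construction was extended to algebras containing $\mathcal O_2$ in [11]. (I also recall a refinement to exponent 4, due to B. Bilich, which I have not been able to consult.)

*Norms in exact representations.* For a contraction $T\in B(\ell^2)$, let $\delta=\operatorname{dist}(T,\mathbb C1+\mathcal K)$, where $\mathcal K$ denotes the compact operators. Popa showed that $\kappa(T)=O(1)$ if $\|T\|=O(\delta^{2/3})$, and asked whether this hypothesis can be relaxed. In the last section of [17], Tao asks whether $\|T\|=O(\log^{-a}(1/\delta))$ suffices for some $a$, or at least $\|T\|=O(\delta^c)$ for arbitrary $c>0$.

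### New results

Throughout, $C$ denotes an absolute constant that may change from line to line.

**Theorem A.** *Let $A$ be a unital properly infinite C\*-algebra. For every integer $n\ge6$ there are $D,X\in A$ with*
$$\|D\|\|X\|\le20(4n+3),\qquad \|[D,X]-1\|\le 6(4n+3)2^{-n}.$$
*Hence, for $0<\varepsilon\le\frac12$, one can have $\|[D,X]-1\|\le\varepsilon$ with $\|D\|\|X\|\le C\log(1/\varepsilon)$.*

For a maximal two-sided ideal $J$ of $A$, let
$$r_J(T)=\|T+J\|,\qquad \delta_J(T)=\operatorname{dist}(T+J,\mathbb C1),$$
and define
$$\Lambda(T)=\sup_J\ r_J(T)\log\frac{r_J(T)}{\delta_J(T)} .$$
A term is read as $0$ if $r_J(T)=0$, and as $\infty$ if $r_J(T)>0=\delta_J(T)$.

**Theorem B.** *Let $A$ be a properly infinite von Neumann algebra or a unital purely infinite simple C\*-algebra. Then every $T\in A$ satisfies*
$$\tfrac18\big(\|T\|+\Lambda(T)\big)\le\kappa(T)\le C\big(\|T\|+\Lambda(T)\big).$$
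*In particular, $T$ is a commutator if and only if $\Lambda(T)<\infty$.*

No separability is assumed. Applying Theorem B to the properly infinite summand and Wang's theorem to the finite summand gives the following. This is our only use of [18].

**Corollary C.** *Let $M=M_f\oplus M_\infty$ be any von Neumann algebra, split into its finite and properly infinite parts. Then $T=T_f\oplus T_\infty$ is a commutator if and only if $T_f$ has centre-valued trace zero and $\Lambda(T_\infty)<\infty$. In that case $\kappa(T)$ is comparable to $\|T\|+\Lambda(T_\infty)$, with absolute constants.*

In $B(\ell^2)$, Theorem B reads
$$\kappa(T)\asymp\|T\|+\|T\|_{\rm ess}\log\frac{\|T\|_{\rm ess}}{\operatorname{dist}(T,\mathbb C1+\mathcal K)} .$$
This answers Tao's question with the optimal exponent $a=1$.

When the centre is infinite-dimensional, the exact growth rate is needed even to decide which elements are commutators. Let $p\in B(\ell^2)$ be a projection of infinite rank and corank, and let $\alpha>0$. The element
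$$\big(k^{-1}(1+e^{-k^\alpha}p)\big)_{k\ge1}\in\ell^\infty(\mathbb N,B(\ell^2))$$
is not a nonzero scalar in any simple quotient. Its $k$-th entry has $\kappa\asymp k^{\alpha-1}$, so it is a commutator exactly when $\alpha\le1$.

### Method

We use the identity $VNV^{-1}-N=[V,NV^{-1}]$, and look for a bounded $N$ that is nearly similar to a small translate of itself. A regular $n$-gon of eigenvalues can be shrunk or expanded by $O(n)$ bounded similarities and one perturbation of size $O(2^{-n})$. With infinite multiplicity, shrinking one region of spectrum while expanding another amounts to a translation. We take $N$ to be the direct sum of the intermediate stages, suitably shifted.

To pass from approximate to exact representations, we prescribe the diagonal blocks of $T$ by a similarity. The linearized problem is solved by the operator $(\mathrm{id}-\Phi)^{-1}$ of Pop's proof. Two devices also occur in Tao's paper: diagonal conjugation to make a corner entry exponentially small, and a contraction argument based on a bounded right inverse.

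## 2. Preliminaries

In Sections 2–4, $A$ is unital and properly infinite. A *module* is a Hilbert module $pA^k$, with $p\in M_k(A)$ a projection. Operators between modules are thus matrices over $A$, and the operators on the module $A$ are the elements of $A$. For an operator on a module, $\kappa$ is computed among the operators on that module.

We write $\cong$ for unitary equivalence and $\lambda_P$ for $\lambda1_P$. We write $S\approx_\eta T$ if $\|uSu^*-T\|\le\eta$ for some unitary $u$.

Fix a direct summand $H$ of the module $A$ such that
$$H\cong H\oplus H,\qquad\text{and every module is isomorphic to a direct summand of }H. \tag{2}$$
For a von Neumann algebra, $H=A$ works. In general, take isometries $t_1,t_2\in A$ with orthogonal ranges, and put $e=1-t_1t_1^*$ and $H=eA$. For all $k$ we have $1^{\oplus k}\precsim1\precsim e$. So $e$ and $e\oplus e$ are full and properly infinite, and both have class $0$ in $K_0(A)$. Full properly infinite projections with the same class are equivalent [7, §1], which gives (2).

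A reader interested only in Theorem A for $B(\ell^2)$ may take $H=\ell^2$ and $P=0$ in Proposition 3.3.

We use the estimate $\kappa(STS^{-1})\le\|S\|^2\|S^{-1}\|^2\kappa(T)$ and the following standard lemma (compare [12]).

**Lemma 2.1.** *If $T=(T_{ij})$ acts on $E_1\oplus\dots\oplus E_k$, then $\kappa(T)\le C_k(\|T\|+\max_i\kappa(T_{ii}))$, where $C_k$ depends only on $k$.*

*Proof.* We may assume the right side is finite. Write $T_{ii}=[D_{ii},X_i]$ with $\|X_i\|\le1$ and $\|D_{ii}\|\le2\kappa(T_{ii})$. Let $X=\bigoplus_j(X_j+3j)$. For $i\ne j$, a Neumann series solves
$$3(j-i)D_{ij}+D_{ij}X_j-X_iD_{ij}=T_{ij}$$
with $\|D_{ij}\|\le\|T_{ij}\|$. Then $T=[D,X]$ for $D=(D_{ij})$. ∎

## 3. Commutators close to the identity

For a finite set $\Sigma\subset\mathbb C$, let $N_\Sigma=\bigoplus_{\sigma\in\Sigma}\sigma_H$. By (2), $N_\Sigma\cong N_\Sigma\oplus N_\Sigma$. The first lemma is a finite form of the Eilenberg swindle.

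**Lemma 3.1.** *Let $\Omega\subset\mathbb C$ be compact and connected. Let $\Sigma\subset\Omega$ be finite and $\eta$-dense in $\Omega$. If $R,R'$ are normal operators on the same module $P$, with finite spectra contained in $\Omega$, then $N_\Sigma\oplus R\approx_{6\eta}N_\Sigma\oplus R'$.*

*Proof.* Fix $c\in\Omega$. Let $\sigma\in\Omega$ and let $Q$ be a module. By connectedness there is a chain $\sigma=\tau_0,\tau_1,\dots,\tau_k,\tau_{k+1}=c$ with $\tau_1,\dots,\tau_k\in\Sigma$ and $|\tau_{j+1}-\tau_j|\le3\eta$. By (2),
$$N_\Sigma\cong N'\oplus(\tau_1)_Q\oplus\dots\oplus(\tau_k)_Q$$
for some $N'$. Comparing the lists $(\tau_0,\dots,\tau_k)$ and $(\tau_1,\dots,\tau_{k+1})$ gives $N_\Sigma\oplus\sigma_Q\approx_{3\eta}N_\Sigma\oplus c_Q$.

Apply this to each eigenspace of $R$, using a separate copy of $N_\Sigma$ for each. We obtain $N_\Sigma\oplus R\approx_{3\eta}N_\Sigma\oplus c_P$. The same holds for $R'$. ∎

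Let $U$ be the cyclic shift on $\mathbb C^n$. For $W,W'\in M_n(\mathbb C)$, write $W\to W'$ if there is a diagonal matrix $G$ with
$$1\le G\le2,\qquad\|GWG^{-1}-W'\|\le6\cdot2^{-n}.$$

**Lemma 3.2.** *For $l\ge4n+2$ there are matrices $W_0=3U,\ W_1,\dots,W_{l-1}=U$ of norm at most $6$, with $W_{j-1}\to W_j$ and $W_j\to W_{j-1}$ for $1\le j<l$.*

*Proof.* For $0<\rho\le b$ define a weighted cyclic shift by
$$W(b,\rho)e_k=b\,e_{k+1}\quad(0\le k<n-1),\qquad W(b,\rho)e_{n-1}=b(\rho/b)^ne_0 .$$
It has norm $b$, and $W(\rho,\rho)=\rho U$. For $b'\ge\rho$, conjugation by $\operatorname{diag}((b'/b)^k)_{k=0}^{n-1}$ carries $W(b,\rho)$ to $W(b',\rho)$. If $2^{-1/n}\le b'/b\le2^{1/n}$, a scalar multiple of this diagonal matrix lies between $1$ and $2$.

Go from $W(3,3)$ to $W(6,3)$ in $n$ such steps. Pass to $W(6,1)$ in one step with $G=1$, using $\|W(6,3)-W(6,1)\|\le6\cdot2^{-n}$. Then go to $W(1,1)$ in $3n$ steps. Each of these $4n+1$ steps is reversible. Repeat the last matrix if necessary. ∎

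The next proposition includes an extra term $K$, which is needed for Theorem B.

**Proposition 3.3.** *Let $n\ge6$ and $m=4n+3$. Let $K$ be a contraction on a module $P$ such that $\operatorname{Re}K$ and $\operatorname{Im}K$ have finite spectra. Then there are $D,X$ on $H\oplus P$ with $\|D\|\le2$, $\|X\|\le10$ and*
$$\big\|[D,X]-\tfrac1m-(0_H\oplus K)\big\|\le6\cdot2^{-n}.$$

*Proof.* Put $\eta=2^{-n}$. Fix $l\ge4n+2$ and matrices $W_j$ as in Lemma 3.2.

**Step 1: two normal operators.** Write $\mathbb D_t=\{z:|z|\le t\}$, and let $\Theta$ be the set of $n$-th roots of unity. Choose a finite $\eta$-dense subset $\Sigma_0$ of $\mathbb D_3$. By (2), we may regard $N_{\Sigma_0}$ as an operator on $H$. For $W\in M_n(\mathbb C)$ put
$$Z(W)=1\otimes N_{\Sigma_0}+W\otimes1\quad\text{on }\mathbb C^n\otimes H=H^n .$$
Then $Z(U)$ is normal, with finite spectrum in $\mathbb D_4$. Also $Z(3U)\cong N_\Sigma$, where $\Sigma=\Sigma_0+3\Theta$ is an $\eta$-dense subset of $\Omega=\mathbb D_3+3\Theta$.

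The set $\Omega$ is a union of discs containing $0$, so it is connected. It also contains $\mathbb D_5$. Indeed, given $|z|\le5$, choose $\omega\in\Theta$ at angle at most $\pi/6$ from $z$. Then
$$|z-3\omega|^2\le|z|^2-3\sqrt3\,|z|+9\le9 .$$

**Step 2: a path that closes up after a translation.** On $E=H^n\oplus H^n\oplus P$ define
$$N_j=Z(W_j)\oplus\big(Z(W_{l-1-j})+1\big)\oplus(-\operatorname{Re}K),\qquad0\le j<l .$$
Operators $G\otimes1$ commute with $1\otimes N_{\Sigma_0}$. So Lemma 3.2 gives operators $S_j$ on $E$ with $1\le S_j\le2$ and
$$\|S_jN_{j-1}S_j^{-1}-N_j\|\le6\eta\qquad(1\le j<l). \tag{3}$$
Put $\tilde K=0\oplus0\oplus K$. Then
$$\begin{aligned}N_{l-1}-1&=(Z(U)-1)\oplus Z(3U)\oplus(-\operatorname{Re}K-1),\\ N_0+\tilde K&=Z(3U)\oplus(Z(U)+1)\oplus i\operatorname{Im}K .\end{aligned}$$
Each is unitarily equivalent to the direct sum of $N_\Sigma$ and a normal operator on $H^n\oplus P$ with finite spectrum in $\mathbb D_5\subset\Omega$. Lemma 3.1 gives a unitary $S_0$ on $E$ with
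$$\|S_0(N_{l-1}-1)S_0^{-1}-N_0-\tilde K\|\le6\eta. \tag{4}$$

**Step 3: the commutator.** On $E^l$ let
$$N=\bigoplus_{j=0}^{l-1}(N_j-j/l).$$
Let $V$ map summand $j-1$ to summand $j$ by $S_j$, with indices modulo $l$. Then $\|N\|\le10$, $\|V\|\le2$ and $\|V^{-1}\|\le1$. Take $D=V$ and $X=NV^{-1}$.

The operator $[D,X]=VNV^{-1}-N$ is block diagonal. Its blocks are
$$\tfrac1l+S_jN_{j-1}S_j^{-1}-N_j\quad(j\ge1),\qquad \tfrac1l+S_0(N_{l-1}-1)S_0^{-1}-N_0\quad(j=0).$$
Identify $E^l$ with $H\oplus P^{l-1}\oplus P$, where the last summand is the copy of $P$ in block $0$. By (3) and (4),
$$\big\|[D,X]-\tfrac1l-(0\oplus0\oplus K)\big\|\le6\eta .$$

**Step 4: removing the extra copies of $P$.** Choose $P'$ with $P\oplus P'\cong H$. Carry out Steps 1–3 for $(P,K)$ with $l=m$, and for $(P',0)$ with $l=m-1$. In the second construction multiply $X$ by $(m-1)/m$. The direct sum of the two constructions acts on
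$$\big(H\oplus P^{m-1}\oplus H\oplus P'^{\,m-1}\big)\oplus P\cong H\oplus P$$
and has the required properties. ∎

**Proof of Theorem A.** Write $A=H\oplus P$. Apply Proposition 3.3 with $K=0$, and multiply $X$ by $m$. ∎

Recall that real rank zero means that self-adjoint elements are norm limits of self-adjoint elements with finite spectrum. This property passes from $A$ to each $pM_k(A)p$ [5]. It holds for von Neumann algebras, and for purely infinite simple C\*-algebras [20].

**Corollary 3.4.** *Suppose $A$ has real rank zero. Let $r,\varepsilon\in(0,1]$ and $|\lambda|\le r$, and let $K$ be a contraction on a module. Then $\lambda_H\oplus K$ is within $\varepsilon$ of an operator $B$ with $\kappa(B)\le C(1+r\log(1/\varepsilon))$.*

*Proof.* After a perturbation of norm at most $\varepsilon/2$, we may assume that $0<|\lambda|\le r$, that $\|K-\lambda\|\le3$, and that the real and imaginary parts of $(K-\lambda)/\lambda$ have finite spectra.

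Let $n\ge6$ be the least integer with $n\ge1/|\lambda|$ and $6(4n+3)2^{-n}\le\varepsilon/2$. Then $m=4n+3\le C(1/|\lambda|+\log(1/\varepsilon))$. The operator $K'=(K-\lambda)/(m\lambda)$ is a contraction, and
$$\lambda_H\oplus K=m\lambda\big(\tfrac1m+(0_H\oplus K')\big).$$
Apply Proposition 3.3 to $K'$ and take $B=m\lambda[D,X]$. The additional error is at most $\varepsilon/2$, and $\kappa(B)\le20m|\lambda|$. ∎

## 4. From approximate to exact representations

For a finite orthogonal decomposition of a module, let $\Delta$ be the contractive projection onto the block diagonal operators.

**Lemma 4.1.** *Let $\|T\|\le3$. Suppose the map $Y\mapsto\Delta[Y,T]$ has a linear right inverse $\mathcal R$, defined on the block diagonal operators, with $\|\mathcal R\|\le\rho$ and $\rho\ge1$. Put $\varepsilon=10^{-3}\rho^{-2}$. Let $\|T'-T\|\le\varepsilon$, and let $B$ be block diagonal with $\|B-\Delta T\|\le\varepsilon$. Then $\Delta(e^YT'e^{-Y})=B$ for some $Y$ with $\|Y\|\le1$.*

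*Proof.* Write $e^YT'e^{-Y}=T'+[Y,T']+g(Y)$, where $g(Y)=\sum_{k\ge2}\operatorname{ad}_Y^k(T')/k!$. Since $\|T'\|\le4$, the Lipschitz constant of $g$ on the ball $\|Y\|\le t\le\frac12$ is at most
$$4\sum_{k\ge2}\frac{k2^kt^{k-1}}{k!}=8(e^{2t}-1)\le32t .$$
For $Y=\mathcal Rx$, the desired equation becomes $x=F(x)$, where
$$F(x)=B-\Delta T'-\Delta[\mathcal Rx,T'-T]-\Delta g(\mathcal Rx).$$
We have $\|F(0)\|\le2\varepsilon$. On the ball $\|x\|\le4\varepsilon$, the Lipschitz constant of $F$ is at most $2\rho\varepsilon+128\rho^2\varepsilon<\frac12$. So $F$ maps this ball into itself and has a fixed point there. ∎

**Proposition 4.2.** *There is an absolute constant $c>0$ with the following property. Suppose $A$ has real rank zero. Let*
$$T_0=\begin{pmatrix}\lambda&\gamma\\ \beta&\mu\end{pmatrix}\in M_2(\mathbb C),\qquad\beta>0,\quad\|T_0\|\le r\le1,$$
*and let $K$ be a contraction on a module $P$. Then every operator $T'$ within $c\beta^2$ of $(T_0\otimes1_H)\oplus K$ satisfies*
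$$\kappa(T')\le C\big(1+r\log(1/\beta)\big).$$

*Proof.* We construct a decomposition into nine blocks to which both Corollary 3.4 and Lemma 4.1 apply.

**Step 1: the decomposition.** Using one identification $H\cong H^4$, write the first copy of $H$ as $E_1\oplus\dots\oplus E_4$ and the second as $F_1\oplus\dots\oplus F_4$. All eight summands are copies of $H$. Let $v_1,v_2$ be isometries on $H$ with orthogonal ranges, and put
$$\Gamma=1+\frac14\begin{pmatrix}0&1&1&0\\ v_1&0&0&0\\ v_2&0&0&0\\ 1&0&0&0\end{pmatrix}.$$
Then $\|\Gamma-1\|=\sqrt3/4<\frac12$, so $S=1\oplus\Gamma\oplus1_P$ satisfies $\|S\|\|S^{-1}\|\le3$. Set
$$T=S\big((T_0\otimes1)\oplus K\big)S^{-1}=\begin{pmatrix}\lambda&\gamma\Gamma^{-1}\\ \beta\Gamma&\mu\end{pmatrix}\oplus K .$$
Thus $\|T\|\le3$, and the block of $T$ from $E_j$ to $F_i$ is $\beta\Gamma_{ij}$.

By (2), we can write $E_4=H_+\oplus H_-\oplus wP$, where $w:P\to E_4$ is an isometry and each $H_\pm$ has a direct summand isomorphic to $H$. Then $E_4\oplus P=E_+\oplus E_-$, where
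$$E_\pm=H_\pm\oplus\{(w\xi,\pm\xi):\xi\in P\}.$$
The compression of $T$ to $E_\pm$ is unitarily equivalent to $\lambda_{H_\pm}\oplus\frac12(\lambda+K)$. The block of $T$ from $E_\pm$ to $F_4$ is $\beta a_\pm$, where $a_\pm:E_\pm\to E_4=H$ is the coordinate projection. Since $a_\pm^*a_\pm\ge\frac12$, the map $a_\pm$ has a left inverse of norm at most $\sqrt2$.

Let $\Delta$ refer to the nine blocks
$$E_1,\ E_2,\ E_3,\ E_+,\ E_-,\ F_1,\ F_2,\ F_3,\ F_4 .$$
Each diagonal block of $T$ has the form treated in Corollary 3.4, with scalar $\lambda$ or $\mu$.

**Step 2: a right inverse of norm at most $C/\beta$.** For an operator $x$ on a block $G$, let $\iota_G(x)$ denote $x$ extended by zero. Suppose the block of $T$ from $G$ to another block $G'$ is $\beta a$, where $a$ has a left inverse $a'$ with $\|a'\|\le4$. Let $Y$ have the single nonzero block $\beta^{-1}xa':G'\to G$. Then
$$\Delta[Y,T]=\iota_G(x)-\iota_{G'}(axa'),\qquad\|Y\|\le4\|x\|/\beta. \tag{5}$$

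For the six pairs
$$(E_1,F_1),\ (E_2,F_2),\ (E_3,F_3),\ (E_2,F_1),\ (E_3,F_1),\ (E_1,F_4),$$
the map $a$ is a nonzero scalar, so $axa'=x$. These pairs connect the seven blocks other than $E_\pm$. Hence, modulo the range of $Y\mapsto\Delta[Y,T]$, an entry can be moved unchanged between any two of those seven blocks.

Formula (5) also moves entries from $E_\pm$ to $F_4$. So a bounded number of applications of (5) writes any block diagonal $B$ as
$$B=\iota_{E_1}(x)+\Delta[Y_0,T],\qquad\|x\|\le C\|B\|,\quad\|Y_0\|\le C\|B\|/\beta,$$
with $x$ and $Y_0$ linear in $B$.

Next apply (5) to $(E_1,F_2)$ and $(E_1,F_3)$, where $a=v_i/4$ and $a'=4v_i^*$, and move the resulting entries back to $E_1$ unchanged. For each operator $y$ on $E_1$, this gives $Y_1(y),Y_2(y)$, linear in $y$ and of norm at most $C\|y\|/\beta$, with
$$\Delta[Y_i(y),T]=\iota_{E_1}(y-v_iyv_i^*).$$
As in [13], the map $\Phi(y)=\frac12(v_1yv_1^*+v_2yv_2^*)$ has norm $\frac12$. Put $y=(\mathrm{id}-\Phi)^{-1}x$. Then
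$$\mathcal RB=Y_0+\tfrac12\big(Y_1(y)+Y_2(y)\big)$$
defines a linear right inverse of norm at most $\rho=C_0/\beta$, with $C_0\ge1$ absolute.

**Step 3: conclusion.** Put $\varepsilon=10^{-3}\rho^{-2}$ and $c=10^{-3}/(3C_0^2)$. Then $\|ST'S^{-1}-T\|\le\varepsilon$. By Corollary 3.4, there is a block diagonal $B$ within $\varepsilon$ of $\Delta T$, all of whose blocks satisfy
$$\kappa\le C(1+r\log(1/\varepsilon))\le C(1+r\log(1/\beta)).$$
Lemma 4.1 gives $Y$ with $\|Y\|\le1$ and $\Delta(e^YST'S^{-1}e^{-Y})=B$. Apply Lemma 2.1 with $k=9$ and undo the similarity. ∎

## 5. Proof of Theorem B

Now $A$ is as in Theorem B. In both cases it is properly infinite and has real rank zero. We use the standard comparison theory of projections and Kadison's transitivity theorem; see [10].

### 5.1. The lower bound

Let $T=[D,X]$ and $t=\|D\|\|X\|$. Then $\|T\|\le2t$. Fix $J$, write $r=r_J(T)$ and $\delta=\delta_J(T)$, and suppose $r>0$. By (1) in $A/J$, we have $\delta>0$.

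If $\delta>r/4$, then $r\log(r/\delta)\le2t\log4\le3t$. Otherwise, a scalar $\lambda$ nearest to $T+J$ satisfies $|\lambda|\ge3r/4$ and $|\lambda|/\delta\ge(r/\delta)^{1/2}$. Applying (1) to $D/\lambda$ and $X$ in $A/J$ gives
$$t\ge\frac{|\lambda|}2\log\frac{|\lambda|}\delta\ge\frac3{16}\,r\log\frac r\delta .$$
Hence $\Lambda(T)\le6t$, and $\|T\|+\Lambda(T)\le8t$.

### 5.2. Elements that are nonscalar in some simple quotient

**Lemma 5.1.** *Let $A$ be a properly infinite von Neumann algebra and $q\in A$ a projection.*

*(a) If $z$ is a nonzero central projection and $z\precsim q^{\oplus k}$, then $z\precsim q$.*

*(b) If $q$ lies outside a maximal ideal $J$, then $z\precsim q$ for some nonzero central projection $z$.*

*Proof.* (a) If $z'q$ were finite for some nonzero central projection $z'\le z$, then $z'\precsim(z'q)^{\oplus k}$ would be finite, which is impossible. So $zq$ is properly infinite, and $z\precsim(zq)^{\oplus k}\sim zq$.

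(b) By maximality, $1=\sum_{i=1}^kx_iqy_i+b$ with $b\in J$. Let $f=1_{[0,1/2]}(|b|)$. Then $1-f\in J$ and $\|bf\|\le\frac12$. So the column $(qy_if)_i$ is injective on the range of $f$, and polar decomposition gives $f\precsim q^{\oplus k}$.

Choose a central projection $z$ with $z(1-f)\precsim zf$ and $(1-z)f\precsim(1-z)(1-f)$. If $z=0$, then $f\in J$ and so $1\in J$. Hence $z\neq0$. Since $z\precsim f^{\oplus2}\precsim q^{\oplus2k}$, part (a) applies. ∎

The next lemma is a form of Glimm's lemma, proved by excision of a pure state as in [1].

**Lemma 5.2.** *Let $\pi$ be an irreducible representation of $A$ whose kernel $J$ is a maximal ideal. Let $\xi_1,\dots,\xi_d$ be orthonormal vectors, and put $\psi(x)=(\langle\pi(x)\xi_j,\xi_i\rangle)_{i,j}$. Given a finite set $\mathcal F\subset A$ and $\eta>0$, there are a nonzero central projection $z$ and an isometry $s:\mathbb C^d\otimes zA\to zA$ with*
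$$\|s^*xs-\psi(x)\otimes z\|\le\eta\qquad(x\in\mathcal F).$$

*Proof.* Assume $1\in\mathcal F$. Let $\varphi$ be the pure state given by $\xi_1$. By transitivity, choose $a_j\in A$ with $\pi(a_j)\xi_1=\xi_j$.

Since $\varphi$ is pure, $\ker\varphi=L+L^*$, where $L=\{a:\varphi(a^*a)=0\}$. For each of the finitely many elements $y=a_i^*xa_j$ with $x\in\mathcal F$, write $y-\varphi(y)=g_y+h_y^*$ with $g_y,h_y\in L$. Put $b=\sum_y(g_y^*g_y+h_y^*h_y)$, so that $\varphi(b)=0$.

Given $\theta>0$, we choose a projection $q$ with $\|qbq\|\le\theta^2$ and a nonzero central projection $z\precsim q$, as follows.

- If $A$ is a von Neumann algebra, take $q=1_{[0,\theta^2]}(b)$. Then $\varphi(q)=1$, so $q\notin J$ and Lemma 5.1(b) supplies $z$.
- If $A$ is purely infinite simple, the hereditary subalgebra generated by $(\theta^2-b)_+$ is nonzero. So it contains a projection $q\sim1$, and we take $z=1$.

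Choose $w$ with $w^*w=z$ and $ww^*\le q$. Then $\|g_yw\|,\|h_yw\|\le\theta$, so $\|w^*yw-\varphi(y)z\|\le2\theta$. The row $s_0=(a_1w,\dots,a_dw)$ therefore satisfies
$$\|s_0^*xs_0-\psi(x)\otimes z\|\le2d\theta\qquad(x\in\mathcal F).$$
Since $\psi(1)=1$, the isometry $s=s_0(s_0^*s_0)^{-1/2}$ works when $\theta$ is small enough. ∎

**Proposition 5.3.** *Let $\|T\|\le1$, and let $J$ be a maximal ideal with $\delta=\delta_J(T)>0$. Put $r=r_J(T)$. Then there is a nonzero central projection $z$ with*
$$\kappa(zT)\le C\big(1+r\log(r/\delta)\big).$$

*Proof.* Let $\pi$ be an irreducible representation with kernel $J$. Then $\|\pi(T)\|=r$ and $\operatorname{dist}(\pi(T),\mathbb C1)=\delta$.

**Step 1: a matrix model.** One of $\operatorname{Re}\pi(T)$ and $\operatorname{Im}\pi(T)$, call it $h$, is at distance at least $\delta/2$ from the scalars. So its spectrum has diameter at least $\delta$. Take orthonormal approximate eigenvectors $\zeta_+,\zeta_-$ at the top and bottom of this spectrum, and put $\xi_1=(\zeta_++\zeta_-)/\sqrt2$ and $\xi_2=(\zeta_+-\zeta_-)/\sqrt2$. We can then arrange $|\langle h\xi_1,\xi_2\rangle|\ge\delta/3$. After interchanging $\xi_1,\xi_2$ if necessary and adjusting a phase,
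$$\beta:=\langle\pi(T)\xi_1,\xi_2\rangle\ge\delta/3 .$$
Let $T_0\in M_2(\mathbb C)$ be the compression of $\pi(T)$ to these two vectors.

Extend them to an orthonormal basis $\xi_1,\dots,\xi_d$ of the span of $\xi_i$, $\pi(T)\xi_i$, $\pi(T)^*\xi_i$ for $i=1,2$. Let $\psi$ be as in Lemma 5.2, and let $p\in M_d(\mathbb C)$ be the projection onto the first two coordinates. By the choice of span,
$$p\,\psi(x^*x)\,p=p\,\psi(x)^*\psi(x)\,p\qquad(x=T,T^*). \tag{6}$$

**Step 2: transferring the model to $A$.** Choose $\eta>0$ with $2\eta+\sqrt{3\eta}\le c\beta^2$, where $c$ comes from Proposition 4.2. Apply Lemma 5.2 to $\{T,T^*,T^*T,TT^*\}$. Replace $A$ and $T$ by $zA$ and $zT$. Let $H$ be as in (2) for this algebra, and restrict $s$ to $\mathbb C^d\otimes H$.

For $x=T,T^*$, identity (6) gives
$$\|(1-ss^*)xs(p\otimes1)\|^2=\big\|(p\otimes1)\big(s^*x^*xs-(s^*xs)^*(s^*xs)\big)(p\otimes1)\big\|\le3\eta .$$
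Consequently
$$\|xs(p\otimes1)-s(\psi(x)p\otimes1)\|\le\eta+\sqrt{3\eta}\qquad(x=T,T^*). \tag{7}$$

**Step 3: two diagonal blocks.** Write $H=H_1\oplus H_2$ with $H_i\cong H$, and put
$$L_i=s(p\mathbb C^d\otimes H_i),\qquad L_i'=s((1-p)\mathbb C^d\otimes H_i).$$
By (7), both $T$ and $T^*$ map $L_i$ into $L_i\oplus L_i'$, up to an error of $\eta+\sqrt{3\eta}$.

Let $G_2=L_2\oplus L_1'$ and $G_1=G_2^\perp$. Then $L_i\subset G_i$, and $G_i\ominus L_i$ is orthogonal to $L_i\oplus L_i'$. So the compression of $T$ to $G_i$ is within $2\eta+\sqrt{3\eta}$ of
$$(T_0\otimes1_{H_i})\oplus K_i,$$
where $K_i$ is the compression of $T$ to $G_i\ominus L_i$.

Proposition 4.2 applies to both blocks. Lemma 2.1 then gives $\kappa(T)\le C(1+r\log(3/\delta))$. Finally, $r\log(1/\delta)\le r\log(r/\delta)+1$, because $0<r\le1$. ∎

### 5.3. Elements that vanish in every simple quotient

Such elements were treated by Brown, Pearcy and Topping [4]. We include a proof with a norm bound.

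**Lemma 5.4.** *Let $A$ be a properly infinite von Neumann algebra, and let $I$ be the intersection of its maximal ideals. Then $\kappa(T)\le6\|T\|$ for $T\in I$.*

*Proof.* Assume $\|T\|=1$. Note that $I$ contains no nonzero central projection $z$, since $(1-z)A$ lies in some maximal ideal.

Choose orthogonal projections $f_0,f_1,\dots$, each equivalent to $1$. For $j\ge1$ put
$$q_j=1_{(4^{-j},\infty)}(T^*T+TT^*)\in I,\qquad p_j=f_j\wedge(1-q_j).$$
By Kaplansky's formula, $f_j-p_j\precsim q_j$, so $f_j-p_j\in I$.

If a central projection $z$ satisfies $zp_j\precsim z(f_j-p_j)$, then $z\sim zf_j\in I$, so $z=0$. The comparison theorem therefore gives $f_j-p_j\precsim p_j$. Hence $1\precsim p_j^{\oplus2}$, and $p_j\sim1$ by Lemma 5.1(a). The projection $p_0=1-\sum_{j\ge1}p_j$ dominates $f_0$, so $p_0\sim1$ as well.

Thus there is an isometry $V\in A$ with $Vp_jV^*=p_{j+1}$ for all $j\ge0$. By construction, $\|p_iTp_j\|\le2^{-\max(i,j)}$. The terms of
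$$Y_{ij}=\sum_{k\ge0}V^kp_iTp_jV^{*k}$$
have orthogonal ranges and orthogonal supports. So the series converges strongly, and $\|Y_{ij}\|\le2^{-\max(i,j)}$.

Therefore $Y=\sum_{i,j}Y_{ij}$ has norm at most $\sum_{k\ge0}(2k+1)2^{-k}=6$, and
$$T=Y-VYV^*=[V^*,VY].\qquad∎$$

### 5.4. The upper bound

By homogeneity, assume $\|T\|=1$ and $\Lambda(T)<\infty$. If $A$ is purely infinite simple, then $T$ is nonscalar. Proposition 5.3 applies with $J=0$, and necessarily $z=1$.

Now let $A$ be a von Neumann algebra, and let $z_0$ be a nonzero central projection. Every simple quotient of $z_0A$ is a simple quotient of $A$. If $z_0T$ vanishes in all of them, apply Lemma 5.4 in $z_0A$. Otherwise it is nonzero in one of them, and it is nonscalar there because $\Lambda(T)<\infty$. In that case apply Proposition 5.3 in $z_0A$.

In either case we obtain a nonzero central projection $z\le z_0$ and $D_z,X_z\in zA$ with
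$$zT=[D_z,X_z],\qquad\|X_z\|\le1,\qquad\|D_z\|\le C(1+\Lambda(T)).$$
A maximal orthogonal family of such projections $z$ has sum $1$. Summing the $D_z$ and the $X_z$ over this family gives $T=[D,X]$ with the same bounds. This proves Theorem B. ∎

## 6. A remark on Pop's closing questions

For a unital C\*-algebra $A$ without tracial states, let $n(A)$ be the least number such that every element is a sum of $n(A)$ commutators. Pop expected that $n(A)$ need not equal $2$, and Robert [15] showed that it can be arbitrarily large. Pop also asked for an estimate, in terms of $n(A)$, of the least $m$ with $n(M_m(A))=2$. An elementary argument, independent of the preceding sections, gives
$$\sqrt{n(A)/2}\le m\le\sqrt{2n(A)}+2 .$$

The lower bound is Pop's observation: the sum of the diagonal entries of a commutator in $M_m(A)$ is a sum of $m^2$ commutators.

For the upper bound, suppose $k(k-1)/2\ge n(A)$, and let $T\in M_k(A)$. Write $\sum_iT_{ii}=\sum_{i<j}[x_{ij},y_{ji}]$. Let $X=(x_{ij})$ be strictly upper triangular, and let $Y$ be $\operatorname{diag}(1,\dots,k)$ plus the strictly lower triangular matrix $(y_{ji})$.

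The map $L\mapsto[L,Y]$ is bijective on strictly lower triangular matrices, as one sees by solving one subdiagonal at a time. Choose $L$ so that $R=T-[X+L,Y]$ is upper triangular. The diagonal entries of $R$ sum to zero.

Let $S$ be the nilpotent upper shift. Over $\mathbb C$, the range of $Z\mapsto[Z,S]$ is the annihilator of the powers $S^j$, $j\ge0$, under the trace pairing. So it contains all upper triangular matrices of trace zero. Tensoring with $A$ shows that $R$ is a commutator, and $T$ is a sum of two.

## References

1. C. Akemann, J. Anderson, G. Pedersen, *Excising states of C\*-algebras*, Canad. J. Math. 38 (1986).
2. A. Brown, C. Pearcy, *Structure of commutators of operators*, Ann. of Math. 82 (1965), 112–127.
3. A. Brown, C. Pearcy, *Commutators in factors of type III*, Canad. J. Math. 18 (1966), 1152–1160.
4. A. Brown, C. Pearcy, D. Topping, *Commutators and the strong radical*, Duke Math. J. 35 (1968), 853–859.
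5. L. G. Brown, G. Pedersen, *C\*-algebras of real rank zero*, J. Funct. Anal. 99 (1991).
6. L. Cui, M. Ma, *Single commutators in C\*-algebras*, arXiv:2609.14585.
7. J. Cuntz, *K-theory for certain C\*-algebras*, Ann. of Math. 113 (1981).
8. T. Fack, P. de la Harpe, *Sommes de commutateurs dans les algèbres de von Neumann finies continues*, Ann. Inst. Fourier 30 (1980).
9. H. Halpern, *Commutators in properly infinite von Neumann algebras*, Trans. Amer. Math. Soc. 139 (1969), 55–73.
10. R. Kadison, J. Ringrose, *Fundamentals of the Theory of Operator Algebras*, vols. I and II, Academic Press, 1983 and 1986.
11. K. Mahesh Krishna, P. Sam Johnson, *Commutators close to the identity in unital C\*-algebras*, arXiv:2104.02035.
12. L. Marcoux, *Sums of small number of commutators*, J. Operator Theory 56 (2006).
13. C. Pop, *Finite sums of commutators*, Proc. Amer. Math. Soc. 130 (2002); arXiv:math/0101135.
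14. S. Popa, *On commutators in properly infinite W\*-algebras*, in Invariant Subspaces and Other Topics, Birkhäuser, 1982.
15. L. Robert, *On the Lie ideals of C\*-algebras*, arXiv:1505.04503.
16. H. Shen, J. Wang, L. Zhi, *A dimension-independent commutator bound*, arXiv:2609.09938.
17. T. Tao, *Commutators close to the identity*, J. Operator Theory 82 (2019); arXiv:1805.11131.
18. J. Wang, *A uniform commutator bound in finite von Neumann algebras*, arXiv:2609.16932.
19. S. Wen, J. Fang, Z. Yao, *A stronger version of Dixmier's averaging theorem and some applications*, J. Funct. Anal. 287 (2024).
20. S. Zhang, *A property of purely infinite simple C\*-algebras*, Proc. Amer. Math. Soc. 109 (1990).
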